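\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\textbf{#1}}\ }
\newcommand{\eop}{\hfill\#\par\medskip}

\title{\Large\textbf{Ricci Flow and Gromov--Hausdorff Limits under a Lower Bound on Isotropic Curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A lower bound on isotropic curvature gives no lower bound on Ricci curvature. We show that in even dimensions it nevertheless controls distances. If Perelman's entropy is almost Euclidean, then the Ricci flow almost does not expand distances, and small balls are Gromov--Hausdorff close to Euclidean balls. Under such an entropy bound, nonnegative isotropic curvature passes to smooth Gromov--Hausdorff limits, with no assumption on volumes. The regularity statement is known to fail for scalar curvature. The proofs rest on a sharp pointwise bound for the harmonic two-form generated by a closed curve.
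\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge4$, and let $g(t)$ solve
\begin{equation}
\frac{\partial}{\partial t}g_{ij}=-2R_{ij},\qquad g(0)=g .
\end{equation}
We write $\iso(g)\ge\sigma$ if every orthonormal four-frame satisfies
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\ge\sigma .$$
The metric has \textbf{positive isotropic curvature} if this holds for some $\sigma>0$.

This condition was introduced by Micallef and Moore \cite{MM}, and its topological consequences are now well understood. The Ricci flow with surgery of Hamilton \cite{Ha} and Chen--Zhu \cite{CZ} led to the classification in dimension four \cite{CTZ}. Brendle \cite{Br} and Brendle--Tsiamis \cite{BT} extended the method to all higher dimensions.

Much less is known about what the condition says about distances. Gromov expected it to make the manifold look one-dimensional at large scales, but Chow and Wang \cite{CW} recently disproved his width conjecture. At small scales, distance estimates for (1.1) from rough initial data use a lower bound on Ricci curvature, as in \cite{ST}. Isotropic curvature provides no such bound. In dimension four, for example, $u^2g_{\R^4}$ has $\iso\ge0$ for every positive superharmonic function $u$.

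Isotropic curvature does bound the scalar curvature $R$ from below. In that setting, Lee, Naber and Neumayer \cite{LNN} proved that a metric with almost Euclidean entropy is close to the Euclidean metric in $L^q$. They also showed that its distance function need not be close, because one can insert very short curves that $L^q$ norms do not detect. Such shortcuts are flexible. Lee and Topping \cite{LT} used them to approximate every metric conformal to the round $\mathbb S^n$, $n\ge4$, in distance by metrics with $R>0$. See also Kazaras--Xu \cite{KX}.

We prove that a lower bound on isotropic curvature excludes these shortcuts. Let $\mu(g,s)$ be Perelman's entropy \cite{P}, and put $\nu(g,\tau)=\inf_{0<s\le\tau}\mu(g,s)$. Let $\W$ be the curvature term in the Weitzenb\"ock formula $dd^*+d^*d=\nabla^*\nabla+\W$ on two-forms. For even $n$, $\iso\ge\sigma$ implies $\W\ge\frac{n-2}{2}\sigma$. We denote the distance of $g(t)$ by $d_t$, and the volume of the Euclidean unit ball by $\omega_n$.

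\head{Theorem 1.1} \emph{Given $n\ge4$ and $0<\varepsilon\le\frac1{10}$, there is $\delta>0$ with the following property. Let $(M^n,g)$ be closed with $\nu(g,2)\ge-\delta$. Suppose that $n$ is even and $\iso(g)\ge-\delta$, or that $n$ is arbitrary and $\W\ge-\delta$. Then the Ricci flow exists on $[0,1]$, and:}

(i) \emph{for all $t\in[0,1]$,}
$$d_0-\varepsilon\sqrt t\ \le\ d_t\ \le\ (1+\varepsilon)d_0+\varepsilon\sqrt t\,;$$

(ii) \emph{every ball $B_g(x,r)$ with $r\le1$ is within Gromov--Hausdorff distance $\varepsilon r$ of a Euclidean ball of radius $r$, and its volume lies between $(1\pm\varepsilon)\omega_nr^n$;}

(iii) \emph{$d_1\le2d_0^{1-\varepsilon}$ where $d_0\le1$, and $d_0\le2d_1^{1-\varepsilon}$ where $d_1\le1$.}
\medskip

Thus the manifolds in Theorem 1.1 with bounded diameter form a Gromov--Hausdorff precompact class, and every limit is bi-H\"older homeomorphic to a smooth $n$-manifold. Smooth limits inherit the curvature condition.

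\head{Theorem 1.2} \emph{For even $n\ge4$ there is $\delta_0(n)>0$ with the following property. Fix $\sigma\ge0$ and $\tau>0$. Let $(M_i^n,g_i)$ be closed with $\iso(g_i)\ge\sigma$ and $\nu(g_i,\tau)\ge-\delta_0$. Suppose they converge in the Gromov--Hausdorff sense to a closed smooth Riemannian manifold $(N,h)$. Then $M_i$ is diffeomorphic to $N$ for large $i$, the volumes converge, and $\iso(h)\ge\sigma$.}
\medskip

This is an analogue of the $C^0$ theorem of Gromov \cite{G} and Bamler \cite{Ba} in which only the distances are assumed to converge. The third result needs no entropy bound.

\head{Theorem 1.3} \emph{Let $g$ and $g_i$ be smooth metrics on a closed $n$-manifold, $n\ge4$. Suppose that $C^{-1}g\le g_i\le Cg$ and $g_i\to g$ almost everywhere. Suppose also that $n$ is even and $\iso(g_i)\ge-C$, or that $\W_{g_i}\ge-C$. Then $d_{g_i}\to d_g$ uniformly.}
\medskip

The Appendix shows that Theorem 1.3 fails if the isotropic curvature may be negative by an arbitrarily small fraction of the scalar curvature.

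The main idea is as follows. A closed curve generates a harmonic two-form $\omega$, its Biot--Savart field, which has unit flux around the curve. The refined Kato inequality makes $|\omega|^{(n-3)/(n-2)}$ subharmonic, up to the lower bound on $\W$. At the curve this function has exactly the singularity of the Newtonian potential of \emph{arclength}, so it is bounded by that potential. A curve that is too short therefore cannot produce unit flux. Bochner's method for isotropic curvature goes back to Micallef--Wang \cite{MW} and Seaman \cite{Se}. Its use for bounding lengths from below appears to be new.

These results concern metric geometry, and they do not enlarge the class of manifolds classified by surgery. In odd dimensions we obtain Theorems 1.1 and 1.3 only under the bound on $\W$. Some hypothesis excluding necks is needed in Theorem 1.1, since thin handles can be attached while keeping positive isotropic curvature \cite{MW}.

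The paper has five sections and an appendix. Section 2 collects known estimates. Section 3 proves the bound on the Biot--Savart form and excludes shortcuts. Section 4 proves Theorems 1.1 and 1.3, and Section 5 proves Theorem 1.2.

\section{Preliminaries}

\head{Lemma 2.1} (\cite{MW}, \cite{Se}; see \cite{CW} for this form) \emph{If $n$ is even and $\iso\ge\sigma$, with $\sigma\in\R$, then $\W\ge\frac{n-2}2\sigma$.}

\head{Proof.} Write $\omega=\sum_j\lambda_je_{2j-1}\wedge e_{2j}$. Let $I^\pm_{jk}$ be the isotropic curvatures of the frames $(e_{2j-1},e_{2j},e_{2k-1},\pm e_{2k})$. Then
$$\langle\W\omega,\omega\rangle=\frac12\sum_{j<k}\big((\lambda_j+\lambda_k)^2I^+_{jk}+(\lambda_j-\lambda_k)^2I^-_{jk}\big)\ge\frac{n-2}{2}\sigma|\omega|^2 .$$
\eop

So we may work with $\W$ from now on. Its trace is $(n-2)R$, so a lower bound on $\W$ gives one on $R$.

A closed and coclosed two-form satisfies the refined Kato inequality $|\nabla\omega|^2\ge\frac{n-1}{n-2}|\nabla|\omega||^2$; see \cite{CGH}. If $\W\ge-\delta$ with $\delta\ge0$, the Bochner formula then gives
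\begin{equation}
\Delta|\omega|^a\ge-\delta|\omega|^a\quad\text{where }\omega\neq0,\qquad a=\frac{n-3}{n-2}.
\end{equation}
Also $\Delta|\omega|\ge-\delta|\omega|$ holds weakly.

\head{Lemma 2.2} (Wang \cite{W}; Lee--Naber--Neumayer \cite{LNN}) \emph{Given $n$, $q<\infty$ and $\lambda>0$, there is $\delta>0$ with the following property. If $(M^n,g)$ is closed, $R\ge-\delta$ and $\nu(g,2)\ge-\delta$, then the Ricci flow exists on $[0,1]$. For all $x\in M$ and $t\in(0,1]$,}
\begin{gather}
|Rm|\le\lambda/t,\qquad \operatorname{inj}_{g(t)}\ge\sqrt t/\lambda,\\
t^{-n/2}\int_{B_t(x,\sqrt t)}\Big(|g(0)-g(t)|_{g(t)}^q+|g(0)^{-1}-g(t)^{-1}|_{g(t)}^q\Big)dV_t\le\lambda .
\end{gather}

Here (2.2) is the pseudolocality theorem of \cite{W}. For $t=1$, (2.3) is the estimate established in the proof of Theorem 1.11 of \cite{LNN}, whose chart is an almost Euclidean chart for $g(1)$. Other times follow by scaling.

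Integrating (1.1) under (2.2), and using Lemma 8.3(b) of \cite{P}, gives for $0<s\le t\le1$
\begin{equation}
(s/t)^\beta d_s\le d_t\le(t/s)^\beta d_s,\qquad d_0\le d_t+C(n)\sqrt{\lambda t},
\end{equation}
where $\beta=C(n)\lambda$.

We also need elliptic estimates for metrics that are only close to Euclidean in $L^q$, in the manner of Trudinger \cite{Tr}. Fix a large exponent $q_0=q_0(n)$. Let $B(r)\subset\R^n$ be the ball of radius $r$ about the origin, and let $\Omega=B(3)$.

\head{Lemma 2.3} \emph{Let $g_i$ be smooth metrics on $\overline{B(4)}$ such that $g_i$ and $g_i^{-1}$ converge to the identity in $L^{q_0}$. Put $m_i=\sqrt{\det g_i}$, and let $\delta_i\to0$. For large $i$ the following hold.}

(a) \emph{Let $U\subset B(4)$ be open and $K\subset U$ compact. If $v\ge0$ is locally Lipschitz and $\Delta_{g_i}v\ge-v$ weakly in $U$, then}
$$\sup_Kv+\|\nabla v\|_{L^{3/2}(K)}\le C(K,U)\int_Uv\,dx .$$

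(b) \emph{The operator $L_i=-\Delta_{g_i}-\delta_i$ has positive first Dirichlet eigenvalue on $\Omega$. For $f\in C^\infty(\overline\Omega)$ and $b\in\R$, the solutions of $L_iw_i=f/m_i$, $w_i|_{\partial\Omega}=b$, converge uniformly to the solution of the Euclidean problem $-\Delta w=f$, $w|_{\partial\Omega}=b$.}

\head{Proof.} Put $A_i=m_ig_i^{-1}$ and $Q=10n$. For $q_0$ large, $A_i^{\pm1}\to I$ and $m_i^{\pm1}\to1$ in $L^Q$. Define $p>p'$ by
$$\frac1p=\frac12+\frac1{2Q}-\frac1n,\qquad\frac1{p'}=\frac12-\frac1{2Q}.$$
The H\"older and Sobolev inequalities give, for $\phi\in W^{1,2}_0(B(4))$,
\begin{equation}
\|\phi\|_p^2\le C\int A_i\nabla\phi\cdot\nabla\phi,\qquad\int(|A_i|+m_i)\phi^2\le C\|\phi\|_{p'}^2 .
\end{equation}

(a) For a cutoff $\eta$ and $k\ge1$, the Caccioppoli inequality and (2.5) give
$$\|\eta v^k\|_p\le Ck(1+\|\nabla\eta\|_\infty)\|v^k\|_{L^{p'}(\operatorname{supp}\eta)}.$$
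Moser iteration and the usual interpolation bound $\sup_Kv$ by the $L^1$ norm. The Caccioppoli inequality with $k=1$ then bounds the gradient.

(b) The eigenvalue bound follows from (2.5). The difference $z=w_i-w$ vanishes on $\partial\Omega$ and satisfies
$$-\operatorname{div}(A_i\nabla z)=\operatorname{div}F_i+f_i,\qquad F_i=(A_i-I)\nabla w,\quad f_i=\delta_im_i(w+z).$$
Testing with $(\pm z-k)_+$ for $k\ge0$ gives
$$\|(\pm z-k)_+\|_p\le C(\|F_i\|_Q+\|f_i\|_Q)\,|\{\pm z>k\}|^{\frac12-\frac3{2Q}} .$$
The last exponent exceeds $1/p$. Stampacchia's iteration therefore gives
$$\|z\|_\infty\le C(\|F_i\|_Q+\|f_i\|_Q)\le o(1)+C|\delta_i|\,\|z\|_\infty ,$$
so $\|z\|_\infty\to0$.\eop

\section{The Biot--Savart Form of a Curve}

\subsection*{3.1 A sharp pointwise bound}

Let $\Gamma$ be a smooth embedded oriented loop in a closed manifold $(M^n,g)$, and assume it is null-homologous. Regard it as a distributional one-form $T$ by setting $\langle T,\alpha\rangle=\int_\Gamma\alpha$. Let $\mathcal G$ be the Green operator of the Hodge Laplacian on one-forms. The \textbf{Biot--Savart form} of $\Gamma$ is $\omega=d\,\mathcal GT$.

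Since $T$ is coclosed and orthogonal to harmonic forms, we have $d\omega=0$ and $d^*\omega=T$. Thus, for smooth one-forms $\alpha$ and two-forms $\varphi$,
\begin{equation}
\langle\omega,d\alpha\rangle_{L^2}=\int_\Gamma\alpha,\qquad\langle\omega,\varphi\rangle_{L^2}=\int_\Gamma\mathcal Gd^*\varphi .
\end{equation}
Put $S=|\mathbb S^{n-2}|$ and $c_n=(n-3)S^{1-a}$.

\head{Lemma 3.1} \emph{Let $\Omega\subset M$ be a smooth connected domain containing $\Gamma$, with $\partial\Omega\ne\emptyset$. Suppose that $\W\ge-\delta$, $\delta\ge0$, and that $L=-\Delta-\delta$ has positive first Dirichlet eigenvalue on $\Omega$. Let $G$ be its Dirichlet Green function, and let $Lw=0$ with $w|_{\partial\Omega}=1$. Then on $\Omega\setminus\Gamma$,}
\begin{equation}
|\omega|^a\le c_n\int_\Gamma G(\cdot,y)\,ds(y)+\Big(\sup_{\partial\Omega}|\omega|^a\Big)w .
\end{equation}

\head{Proof.} Let $u$ be the first term on the right, let $b=\sup_{\partial\Omega}|\omega|^a$, and let $\rho$ be the distance to $\Gamma$. The kernels of $\mathcal G$ and $G$ have the Euclidean leading singularity. The remainder in the first derivative of the kernel of $\mathcal G$ is $O(d^{2-n})$. Integrating along $\Gamma$ gives, uniformly as $\rho\to0$,
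$$|\omega|=\frac{1+o(1)}{S\rho^{n-2}},\qquad\int_\Gamma G(\cdot,y)\,ds(y)=\frac{1+o(1)}{(n-3)S\rho^{n-3}} .$$
Since $a(n-2)=n-3$, it follows that $|\omega|^a/u\to1$ at $\Gamma$.

For $\eta>0$, the function $V=(1+\eta)u+(b+\eta)w$ is a positive solution of $LV=0$ off $\Gamma$. The quotient $\phi=|\omega|^a/V$ is less than $1$ near $\Gamma$ and on $\partial\Omega$. By (2.1),
$$\Delta\phi+2\nabla\log V\cdot\nabla\phi\ge0\qquad\text{where }\phi>0 .$$
The strong maximum principle on the connected set $\Omega\setminus\Gamma$ gives $\phi\le1$. Now let $\eta\to0$.\eop

\subsection*{3.2 Nonexistence of shortcuts}

\head{Proposition 3.2} \emph{Let $M_i^n$ be closed manifolds, each with two metrics $g_i,\hat g_i$, whose distances are $d^i,\hat d^i$. Suppose that $(M_i,\hat g_i,x_i)$ converges smoothly to $\R^n$, and use the corresponding charts. Assume that $\W_{g_i}\ge-\delta_i$ with $\delta_i\downarrow0$, and that:}

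(H1) \emph{$g_i$ and $g_i^{-1}$ converge to the identity in $L^{q_0}_{loc}(\R^n)$;}

(H2) \emph{for some $\Lambda$, we have $\hat d^i\le\Lambda\big(d^i+(d^i)^{9/10}\big)$ on $M_i$, and $\hat d^i\le\Lambda d^i+o(1)$ uniformly on compact subsets of $\R^n$.}

\noindent\emph{Then $d^i(x,y)\to|x-y|$ locally uniformly.}

\head{Proof.} The Euclidean gradient of $d^i(x,\cdot)$ is at most the square root of the largest eigenvalue of $g_i$. By (H1) and Morrey's inequality, a subsequence of $d^i$ converges locally uniformly to some $d^\infty\le|x-y|$. By (H2), $|x-y|\le\Lambda d^\infty$. We suppose that $\ell=d^\infty(x,y)<|x-y|$ for some $x,y$, and derive a contradiction in four steps.

\head{Step 1} \emph{Construction of a loop.} By (H2), unit speed $g_i$-curves of bounded length starting at $x$ stay in a compact set and are uniformly $C^{9/10}$ in the chart. So minimizing $g_i$-geodesics from $x$ to $y$ subconverge uniformly to a curve $\gamma:[0,\ell]\to\R^n$ with
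\begin{equation}
|s-s'|\le|\gamma(s)-\gamma(s')|\le\Lambda|s-s'| .
\end{equation}
Since $|x-y|>\ell$, there is an interior point $s_0$ at which $\gamma$ is differentiable with speed $1/\kappa$, where $\kappa<1$. Choose Euclidean coordinates $(z,\xi)\in\R\times\R^{n-1}$ with $\gamma(s_0)=0$ and $\gamma'(s_0)=\kappa^{-1}\partial_z$.

Take a polygonal path from $y$ to $x$ that avoids $0$. Subdivide it finely and join consecutive points by minimizing $g_i$-geodesics. By (H2) and the upper bound on $d^\infty$, the resulting return paths have bounded length and avoid a fixed neighborhood of $0$.

After a small smoothing we obtain smooth embedded unit speed loops $\Gamma_i$ of bounded length, uniformly $C^{9/10}$ in the chart. A subsequence converges uniformly to a loop $\Gamma$. This loop equals $\gamma$ on $[0,\ell]$ and stays away from $0$ on the rest of its parameter interval. After a fixed dilation, all these loops lie in $B(1)$. Let $\omega_i$ be the Biot--Savart form of $\Gamma_i$ for $g_i$.

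\head{Step 2} \emph{The forms $\omega_i$ are uniformly bounded on $\partial\Omega=\partial B(3)$.} Let $\varphi$ be a smooth two-form supported in the annulus $\mathcal A=\{2<|x|<4\}$, with $\|\varphi\|_{L^2(g_i)}=1$. Put $\alpha=\mathcal Gd^*\varphi$.

The form $\theta=d\alpha$ is the $L^2$ projection of $\varphi$ onto the exact forms, so $\|\theta\|_{L^2(g_i)}\le1$. Also $d^*\theta=d^*\varphi$, which vanishes on $B(2)$. Lemma 2.3(a) therefore gives $|\theta|_{g_i}\le C$ on $B(3/2)$. By (H1), the Euclidean norm of $\theta$ is bounded in $L^{2n}(B(3/2))$.

The Poincar\'e lemma with estimates \cite{IL} gives a primitive $\alpha'$ of $\theta$ on this ball that is bounded in $W^{1,2n}$, hence in $C^{1/2}$. Along $\Gamma_i$ its coefficients are uniformly $C^{9/20}$. Since $\frac9{20}+\frac9{10}>1$, Young's inequality for Stieltjes integrals \cite{Y} and (3.1) give
$$|\langle\omega_i,\varphi\rangle_{L^2}|=\Big|\int_{\Gamma_i}\alpha\Big|=\Big|\int_{\Gamma_i}\alpha'\Big|\le C .$$
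Hence $\|\omega_i\|_{L^2(\mathcal A,g_i)}\le C$. Applying Lemma 2.3(a) in $\mathcal A$ proves the claim.

\head{Step 3} \emph{Passage to the limit.} Let $G_i$ be the Dirichlet Green function of $L_i$ on $\Omega$, and put $u_i=c_n\int G_i(\cdot,\Gamma_i(s))\,ds$. Lemma 3.1, Step 2 and Lemma 2.3(b) give
\begin{equation}
|\omega_i|_{g_i}^a\le u_i+C_0\quad\text{on }\Omega\setminus\Gamma_i ,
\end{equation}
with $C_0$ independent of $i$.

Take $f,w_i,w$ as in Lemma 2.3(b), with $b=0$. By symmetry of $G_i$,
$$\int u_if\,dx=c_n\int w_i(\Gamma_i(s))\,ds\longrightarrow c_n\int w(\Gamma(s))\,ds .$$
So $u_i$ is bounded in $L^1$. It converges as a distribution to $u=c_n\int G_\Omega(\cdot,\Gamma(s))\,ds$, where $G_\Omega$ is the Euclidean Green function.

By Lemma 2.3(a) and Rellich's theorem, the $u_i$ are uniformly bounded on compact subsets of $\Omega\setminus\Gamma$ and converge there in $L^1$. Combining this with (3.1), (3.4) and (H1), we obtain
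\begin{equation}
\limsup_{i\to\infty}\int_{\Gamma_i}\alpha\ \le\ \int(u+C_0)^{1/a}\,|d\alpha|\,dx
\end{equation}
for every smooth one-form $\alpha$ compactly supported in $\Omega$ such that the support of $d\alpha$ misses $\Gamma$.

\head{Step 4} \emph{The flux is too small.} Let $\psi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For small $\rho>0$ put
$$\alpha=\psi(|\xi|/\rho)\,d\big(\zeta(z/\rho)\big).$$
By (3.3), $\Gamma$ meets the support of $\alpha$ only when $|s-s_0|<3\rho$. On this interval $|\xi|=o(\rho)$, and $z$ runs from below $-2\rho$ to above $2\rho$. Hence $\int_{\Gamma_i}\alpha=1$ for large $i$. Moreover, $d\alpha$ is supported in the shell
$$\Sigma_\rho=\{|z|\le\rho,\ \rho\le|\xi|\le2\rho\},$$
which misses $\Gamma$. A direct integration gives
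\begin{equation}
\int S^{-1}|\xi|^{2-n}\,|d\alpha|\,dx=1 .
\end{equation}

The function $G_\Omega$ is bounded by the Newtonian kernel $N$. For $x'=(z',\xi')\in\Sigma_1$, as $\rho\to0$,
\begin{align*}
\rho^{n-3}\int_0^\ell N(\rho x'-\gamma(s))\,ds&=\int N\big(x'-\rho^{-1}\gamma(s_0+\rho\tau)\big)\,d\tau\\
&\longrightarrow\int_\R N(x'-\kappa^{-1}\tau\partial_z)\,d\tau=\frac{\kappa}{(n-3)S|\xi'|^{n-3}} .
\end{align*}
The convergence is uniform on $\Sigma_1$. Indeed, by (3.3) the integrand is at most $C|\tau|^{2-n}$ for $|\tau|\ge6$, and $n\ge4$.

The return path contributes only $O(1)$ to $u$ near $0$. Therefore
$$u+C_0\le(\kappa+o(1))\,S^{-a}|\xi|^{3-n}\quad\text{on }\Sigma_\rho .$$
Now (3.5) and (3.6) give $1\le(\kappa+o(1))^{1/a}$ as $\rho\to0$. This contradicts $\kappa<1$.\eop

\section{Distance Estimates along the Ricci Flow}

\head{Proof of Theorem 1.1.} Fix $\eta\in(0,1)$. We claim that, for $\delta$ small, the following holds for every $t\in(0,1]$:
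\begin{equation}
d_t(x,y)\le(1+\eta)\,d_0(x,y)\quad\text{whenever }d_t(x,y)\ge\sqrt t .
\end{equation}

Suppose not, and take counterexamples with $\delta_i\to0$. Each flow is smooth at time zero, so (4.1) holds for small $t$. We can thus choose $t_i\le1$ such that (4.1) fails at $t_i$ but holds on $(0,t_i/2]$. Rescale so that $t_i=1$. The new initial metrics still satisfy $\W\ge-C\delta_i$. The estimates (2.2)--(2.4) hold with $q=q_0$ and $\lambda_i\to0$.

Choose a pair of points violating (4.1) at time $1$. Divide a minimizing $g_i(0)$-geodesic between them into arcs whose endpoints are at $d_1$-distance between $1$ and $2$. By the triangle inequality, the endpoints $x_i,y_i$ of one such arc satisfy
\begin{equation}
1\le d_1(x_i,y_i)\le2,\qquad d_1(x_i,y_i)>(1+\eta)\,d_0(x_i,y_i).
\end{equation}

We apply Proposition 3.2 to $g_i=g_i(0)$ and $\hat g_i=g_i(1)$, based at $x_i$. By (2.2) and Shi's derivative estimates, $\hat g_i$ subconverges smoothly to $\R^n$. Condition (H1) follows from (2.3).

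To check (H2), note that (4.1) and (2.4) give
$$d_1\le t^{-\beta_i}\big(2d_0+\sqrt t\big)\quad\text{for }0<t\le\tfrac12,\qquad\beta_i\to0 .$$
Taking $t=\min(d_0^2,\frac12)$ gives the first part of (H2). Letting $i\to\infty$ and then $t\to0$ gives the second. Proposition 3.2 now yields $d_0(x_i,y_i)-d_1(x_i,y_i)\to0$. This contradicts (4.2) and proves the claim.

Apply (4.1) at time $\eta^2t$, and then (2.4), to obtain
$$d_t\le\eta^{-2\beta}\big((1+\eta)d_0+\eta\sqrt t\big).$$
Taking $\eta=\varepsilon/4$ and then $\lambda$ small gives the upper bound in (i). The lower bound is contained in (2.4).

For (ii), take $t=r^2$. By (i),
$$B_t(x,(1-2\varepsilon)r)\subset B_0(x,r)\subset B_t(x,(1+2\varepsilon)r),$$
and $|d_t-d_0|\le3\varepsilon r$ on $B_0(x,r)$. By (2.2) the $g(t)$-balls are almost Euclidean. By (2.3) their volumes for $g(0)$ and for $g(t)$ almost agree. This gives (ii) with $C(n)\varepsilon$ in place of $\varepsilon$, which suffices.

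For (iii), we may assume $2\beta\le\varepsilon$. Apply (i) and (2.4) with $t=d_0(x,y)^2$ for the first inequality, and with $t=d_1(x,y)^2$ for the second.\eop

\head{Proof of Theorem 1.3.} Any subsequence of $d_{g_i}$ has a further subsequence converging uniformly to a length metric $d^\infty$ that is bi-Lipschitz to $d_g$. Suppose $d^\infty\ne d_g$.

Subdivide a minimizing geodesic of whichever metric is smaller at some pair of points. This gives $\eta>0$ and pairs $x_j,y_j$ with
$$r_j=d_g(x_j,y_j)\to0,\qquad|d^\infty(x_j,y_j)/r_j-1|\ge\eta .$$
Take $i(j)$ so large that $|d_{g_{i(j)}}-d^\infty|\le r_j/j$, and so that $r_j^{-2}g_{i(j)}$ satisfies (H1) in the rescaled normal coordinates of $g$ at $x_j$. This is possible by dominated convergence. With $\hat g_j=r_j^{-2}g$, condition (H2) follows from the bi-Lipschitz bound. Proposition 3.2 gives $d^\infty(x_j,y_j)/r_j\to1$, a contradiction.\eop

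\section{Smooth Gromov--Hausdorff Limits}

We now prove Theorem 1.2. By scaling we may assume $\tau=2$. Choose $\delta_0$ so that Theorem 1.1 holds with $\varepsilon=\frac1{10}$, and Lemma 2.2 holds with $q=2q_0$ and a fixed small $\lambda=\lambda(n)$.

The condition $\iso\ge\sigma$ is preserved by the Ricci flow. For $\sigma=0$ this is due to Hamilton \cite{Ha}, Brendle--Schoen \cite{BS} and Nguyen \cite{Ng}. For $\sigma>0$, write $Rm=Rm'+\frac\sigma4I$, where $I$ has constant curvature one. At a null frame of $Rm'$, the extra terms in Hamilton's ODE are a positive constant and a positive multiple of $\sum_{k=1}^4Ric'_{kk}$. This sum is nonnegative because $\iso(Rm')\ge0$. In particular $R\ge0$ along our flows.

Since $\delta_0$ is fixed, blow-ups of these flows are not automatically flat. The next lemma gives a criterion for flatness.

\head{Lemma 5.1} \emph{Let $(M_j,g_j(t),x_j)$ be parabolic rescalings of the flows starting from the metrics in Theorem 1.2, by factors tending to infinity. If $R_j(x_j,1)\to0$, then $\Vol B_{g_j(0)}(x_j,r)\to\omega_nr^n$ for every $r>0$.}

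\head{Proof.} By (2.2), a subsequence converges to a complete flow on $(0,\infty)$ with $R\ge0$ and $R(x_\infty,1)=0$. By the strong maximum principle it is Ricci-flat for $t\le1$. By uniqueness \cite{CZ2} it is static for all time. Letting $t\to\infty$ in (2.2) shows that it is $\R^n$.

Let $K_j(y,s)$ be the conjugate heat kernel based at $(x_j,1)$. The evolution equation of $R$ gives
$$2\int_0^1\!\!\int|Ric|^2K_j\,dV_s\,ds\le R_j(x_j,1)\to0 .$$
Fix $A$, and let $y\in B=B_{g_j(1)}(x_j,A)$ and $s\le\frac12$. Consider the path that moves from $x_j$ to $y$ between times $1$ and $\frac12$, and then stays at $y$. It shows that the reduced distance of $(y,s)$ is at most $C(A)+\frac12\log\frac1s$, since $\lambda$ is small. Perelman's lower bound \cite[Corollary 9.5]{P} then gives $K_j(y,s)\ge c(A)\sqrt s$.

Since $dV_s\ge dV_1$, the Cauchy--Schwarz inequality gives
$$\int_B\int_0^{1/2}|Ric|\,ds\,dV_1\to0 .$$
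Thus $g_j(0)$ converges locally in measure to the Euclidean metric. Together with the $L^{2q_0}$ bound (2.3), this gives (H1) for $\hat g_j=g_j(1)$.

Condition (H2) follows from Theorem 1.1(i) and (iii), since $d_t-d_1\to0$ locally uniformly for each fixed $t>0$. By Proposition 3.2 the distances of $g_j(0)$ converge to the Euclidean distance. Combined with (H1), this proves the lemma.\eop

\head{Proof of Theorem 1.2.} It suffices to argue along a subsequence. By Theorem 1.1(i), the diameters of $g_i(1)$ are bounded. By (2.2) and Hamilton's compactness theorem, we may identify every $M_i$ with one closed manifold $M$, on which $g_i(t)\to g(t)$ smoothly for $0<t\le1$. The limit satisfies $\iso(g(t))\ge\sigma$.

By Theorem 1.1(iii), we may also assume that $d_{g_i}$ converges uniformly to a metric $d$ inducing the topology of $M$. Then $(M,d)$ is isometric to $(N,h)$, and we identify the two spaces by this homeomorphism. The estimates (i) and (iii) hold for $g(t)$ with $d$ in place of $d_0$.

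Let $m_t$ be the volume measure of $g(t)$, and let $m_0$ be a weak limit of the volume measures of $g_i$. Since $R\ge0$, we have $m_1\le m_t\le m_0$. By (2.3), $m_0$ is absolutely continuous with respect to $m_1$.

\head{Step 1} \emph{We have $m_0\le\Vol_h$.} By Theorem 1.1(ii), $m_0$ has a bounded density with respect to $\Vol_h$. Also
$$\int_0^1\!\!\int R\,dm_t\,dt\le m_0(M)<\infty .$$
Hence, for $m_0$-almost every $x$, there are radii $r_j\to0$ with $r_j^2R(x,r_j^2)\to0$.

Rescale $g_{i(j)}(t)$ by $r_j^{-2}$, with $i(j)$ sufficiently large, and apply Lemma 5.1. We obtain
$$\limsup_{j\to\infty}\frac{m_0(B_d(x,r_j))}{\omega_nr_j^n}\le1 .$$
The Lebesgue differentiation theorem proves the claim.

\head{Step 2} \emph{Every blow-up of $g(t)$ at time zero is Euclidean.} Take any points $x_j\in M$ and radii $r_j\to0$. The pointed flows $r_j^{-2}g(r_j^2t)$ subconverge to a complete flow $(X,\bar g(t))$, $t>0$, satisfying (2.2) and $R\ge0$.

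By (i) and (iii), the metrics $d/r_j$ subconverge under the same identifications to a metric on $X$. Since $N$ is smooth, this metric is Euclidean. We thus obtain a homeomorphism $Y:X\to\R^n$ such that
\begin{equation}
|Y(x)-Y(y)|\le\bar d_t(x,y)+\sqrt t,\qquad Y_*\bar m_t\le dy .
\end{equation}
The second inequality comes from Step 1.

We regularize $Y$ by the heat equation; compare the use of harmonic map heat flow for Lipschitz maps in \cite{LTam}. For a unit vector $e\in\R^n$ and $s>0$, put
$$f_s(x)=\inf_y\big(e\cdot Y(y)+\bar d_s(x,y)\big).$$
This function is $1$-Lipschitz for $\bar g(s)$, and it lies within $\sqrt s$ of $e\cdot Y$. Evolve it by the heat equation of $\bar g(t)$ for $t\ge s$. The Lipschitz bound is preserved, because the Ricci terms in the Bochner formula cancel. Interior estimates bound the time derivative by $C(t-s)^{-1/2}$.

Letting $s\to0$, we obtain a solution $u^e$ on $X\times(0,\infty)$ with
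$$|\nabla u^e|\le1,\qquad|u^e-e\cdot Y|\le C\sqrt t .$$
By the maximum principle, a solution bounded by $C\sqrt t$ vanishes. So $u^e$ is linear in $e$, that is, $u^e=e\cdot U$ for a map $U(\cdot,t):X\to\R^n$. This map satisfies
$$\partial_tU=\Delta U,\qquad\|dU\|_{op}\le1,\qquad|U-Y|\le C\sqrt t .$$
It is proper, and it has degree one for a suitable orientation of $X$.

Let $J=\det dU$. The singular values of $dU$ are at most one. Therefore $J\le1$ and
\begin{equation}
|\langle\nabla U^k,\nabla U^l\rangle-J\delta_{kl}|\le C(1-J).
\end{equation}
Put $\phi(y)=\exp(-\sqrt{1+|y|^2})$, so that $|\nabla\phi|+|\nabla^2\phi|\le C\phi$. The degree formula gives
$$E(t):=\int\phi(U)\,d\bar m_t-\int\phi\,dy=\int\phi(U)(1-J)\,d\bar m_t\ge0 ,$$
and also $\int(\Delta\phi)(U)\,J\,d\bar m_t=0$. Integrating by parts, and using $R\ge0$ and (5.2), we get
$$E'(t)\le-\int(\partial_k\partial_l\phi)(U)\,\langle\nabla U^k,\nabla U^l\rangle\,d\bar m_t\le CE(t).$$
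All these integrals converge by (5.1) and the decay of $\phi$.

By (5.1), $\limsup_{t\to0}E(t)\le0$. Gronwall's inequality gives $E\equiv0$, so $J\equiv1$. Hence each $U(\cdot,t)$ is an isometry onto $\R^n$. Then $\Delta U=0$, so $U$ is independent of $t$ and equals $Y$. Thus $Y$ is an isometry from $(X,\bar g(t))$ to $\R^n$.

\head{Step 3} \emph{Conclusion.} Embed $N$ isometrically in some $\R^k$, and let $\pi$ be the nearest point projection onto it. Let $\chi\ge0$ be a smooth function supported in $[0,1)$, with $\chi(0)>0$. For small $t$ define a smooth map $F_t:M\to N$ by
$$F_t(x)=\pi\left(\frac{\int\chi(d_t(x,y)^2/t)\,y\,dm_t(y)}{\int\chi(d_t(x,y)^2/t)\,dm_t(y)}\right),$$
where $y$ is regarded as a point of $N\subset\R^k$.

Along any blow-up with $r_j^2=t_j\to0$, Step 2 shows that $F_{t_j}$ converges in $C^1_{loc}$ to the mollification of a Euclidean isometry. That mollification is the isometry itself. Hence $|F_t^*h-g(t)|_{g(t)}\to0$ uniformly on $M$.

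For small $t$, the map $F_t$ is therefore a covering, and it is homotopic to a homeomorphism. So it is a diffeomorphism. The metrics $h_t=(F_t)_*g(t)$ converge to $h$ in $C^0$, and they satisfy $\iso(h_t)\ge\sigma$.

We finish with Bamler's argument \cite{Ba}. By \cite{Si}, the Ricci--DeTurck flows starting from $h_t$ exist on a common time interval. At positive times they converge smoothly to the flow starting from $h$. They preserve $\iso\ge\sigma$, so the limit flow has this bound, and hence $\iso(h)\ge\sigma$.

Finally, $m_t(M)\le m_0(M)\le\Vol(N,h)$, and $m_t(M)\to\Vol(N,h)$ as $t\to0$. This proves that the volumes converge.\eop

\section*{Appendix. Sharpness of the Curvature Condition}

The following example is a variant of the construction in \cite{LNN}. We write $R_+=\max(R,0)$.

\head{Proposition A.1} \emph{Let $g$ be the standard flat metric on $T^n$, $n\ge4$. There are metrics $g_i$ with $\frac14g\le g_i\le2g$ and $g_i\to g$ almost everywhere, and numbers $\eta_i\to0$, such that the scalar curvature and curvature operator of $g_i$ satisfy}
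$$R\ge-\eta_i,\qquad Rm\ge-\eta_i(1+R_+)\,I ,$$
\emph{but $d_{g_i}$ does not converge to $d_g$.}

\head{Proof.} In the tube $\{r\le r_0\}$ about a coordinate circle, consider the metric
$$\frac{dr^2}{1-2m(r)}+r^2g_{\mathbb S^{n-2}}+h(r)^2dz^2 .$$
Write a dot for $r\,d/dr$, and put $b=\dot h/h$. The curvature operator is diagonal. Its eigenvalues, multiplied by $r^2$, are
$$2m,\qquad\dot m,\qquad-(1-2m)b,\qquad-(1-2m)(\dot b+b^2-b)+\dot mb .$$
The first belongs to the planes tangent to $\mathbb S^{n-2}$.

Let $\eta$ be small and put $m_0=\eta r_0^2$. Take $m=0$ for $r\le r_1/2$, increasing to $m_0$ at $r_1$, and equal to $m_0$ on $[r_1,r_0/2]$. Cut it off to $0$ on $[r_0/2,r_0]$, with $|\dot m|\le Cm_0$. Let $h$ increase from $\frac12$ on $[0,r_1]$ to $1$ on $[r_0/2,r_0]$, with $|b|+|\dot b|\le\eta m_0$. This is possible once $r_1$ is small enough.

For $r\le r_1$ we have $Rm\ge0$. On $[r_1,r_0/2]$ we have $R\ge m_0/r^2$ and $Rm\ge-C\eta R\,I$. On $[r_0/2,r_0]$ we have $|Rm|\le C\eta$. Outside the tube the metric is $g$. Now let $\eta,r_0\to0$. The core circle always has half its original length, so the distances do not converge to $d_g$.\eop

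\end{document}
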